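# Sets closed under an affine combination: an exact hull formula and the classification of the discrete sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D(\lambda)$ be the smallest set that contains $0$ and $1$ and is closed under $(x,y)\mapsto\lambda x+(1-\lambda)y$. Campbell recently proved Pinch's conjecture, which determines the totally real algebraic integers $\lambda$ for which $D(\lambda)$ is discrete. We compute $D(\lambda)$ exactly for every algebraic $\lambda$. More generally, we compute the closure of any set, in any dimension, under any affine combination with algebraic weights. We deduce that, for all complex $\lambda$, the set $D(\lambda)$ is discrete exactly when $\lambda$ is a strong PV number. We also show that every discrete set closed under a nontrivial affine combination is a regular model set in its affine span. This proves the Meyer set conjecture of Fenner, Green and Homer and answers questions of Masáková, Patera and Pelantová.

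## 1. Introduction

Let $\lambda\in\mathbb C\setminus\{0,1\}$. A set is *$\lambda$-convex* if it is closed under $(x,y)\mapsto\lambda x+(1-\lambda)y$. Write $Q_\lambda(S)$ for the smallest $\lambda$-convex set containing $S$, so that $D(\lambda)=Q_\lambda(\{0,1\})$.

We call a subset of a Euclidean space *discrete* if it has no limit point in that space. A *Meyer set* is a relatively dense set $A$ for which $A-A$ is uniformly discrete. Following [FGH], $\lambda$ is a *strong PV number* if it is an algebraic integer whose conjugates other than $\lambda$ and $\bar\lambda$ all lie in $(0,1)$.

### Previous results

* Pinch [P], following Calvert, studied real $\lambda$. He proved that discreteness of $D(\lambda)$ forces $\lambda$ to be an algebraic integer, and that $D(\lambda)$ is discrete for real strong PV numbers. He conjectured the converse for totally real algebraic integers and proved it in degree two.
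* Campbell [C] proved Pinch's conjecture.
* Berman and Moody [BM] identified $D(\lambda)$ as a model set for $\lambda=-(1+\sqrt5)/2$. Masáková, Patera and Pelantová [MPP1] classified the uniformly discrete $\lambda$-convex sets in all dimensions for this $\lambda$. Further quadratic cases are treated in [MPP2]; see also [MPS]. Section 4 of [MPP2] asks whether $D(\lambda)$ is relatively dense for the remaining quadratic parameters considered there. It also asks how many parameters are needed to characterize model sets, and what happens in higher dimensions.
* Fenner, Green and Homer [FGH] extended Pinch's necessary condition and his sufficient condition to complex $\lambda$, leaving the gap between them open. For strong PV $\lambda$ and finite $S\subset\mathbb Z[\lambda]$, they showed that $Q_\lambda(S)$ is *contained in* a model set. They describe the assertion that these sets are all Meyer sets as one of their chief conjectures (Section 15 of the arXiv version), and prove it in special cases.

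### New results

**Theorem 1.** *Let $\lambda\in\mathbb C\setminus\{0,1\}$. Put $F=\mathbb R$ if $\lambda$ is real, and $F=\mathbb C$ otherwise.*

*(a) If $\lambda$ is algebraic, then $D(\lambda)$ consists exactly of those*
$$x\in\{0,\,1,\,\lambda,\,1-\lambda\}+\lambda(1-\lambda)\,\mathbb Z[\lambda]$$
*such that $0\le\sigma(x)\le1$ for every embedding $\sigma:\mathbb Q(\lambda)\to\mathbb R$ with $0<\sigma(\lambda)<1$.*

*(b) $D(\lambda)$ is discrete if and only if $\lambda$ is a strong PV number.*

*(c) In that case $D(\lambda)$ is a Meyer set in $F$. If $\chi$ is the minimal polynomial of $\lambda$, the density of $D(\lambda)$ is*
$$\frac{[F:\mathbb R]}{\sqrt{|\operatorname{disc}\chi|}}\;\min\Big(1,\frac2{|\chi(0)|}\Big)\min\Big(1,\frac2{|\chi(1)|}\Big).$$

Campbell's theorem is the "only if" part of (b) for totally real algebraic integers.

Theorem 1 is a special case of two general theorems. A *weight vector* is a tuple $a=(a_1,\dots,a_r)$ of $r\ge2$ nonzero complex numbers with sum $1$. Put
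$$R=\mathbb Z[a_1,\dots,a_r],\qquad K=\mathbb Q(a_1,\dots,a_r),\qquad I_i=\sum_{j\ne i}a_jR .$$
Let $F=\mathbb R$ if $K\subset\mathbb R$, and $F=\mathbb C$ otherwise.

A subset of a $K$-vector space $V$ is *$a$-convex* if it is closed under $(x_1,\dots,x_r)\mapsto\sum a_ix_i$. The smallest $a$-convex set containing $S$ is denoted $Q_a(S)$. The classical case is $a=(\lambda,1-\lambda)$.

A set is both $a$-convex and $b$-convex exactly when it is convex for the weight vector $a\otimes b=(a_ib_j)_{i,j}$. So finite families of operations are covered as well.

Suppose that $a$ is *algebraic*, meaning that $K$ is a number field. Let $\Sigma$ be the set, possibly empty, of embeddings $\sigma:K\to\mathbb R$ with $\sigma(a_i)>0$ for all $i$. For $\sigma\in\Sigma$, put $V_\sigma=V\otimes_{K,\sigma}\mathbb R$ and write $x\mapsto x^\sigma$ for the natural injection $V\to V_\sigma$. In a $K$-basis, this map applies $\sigma$ to each coordinate.

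We call $a$ *strong PV* if all $a_i$ are algebraic integers and every embedding $K\to\mathbb C$, other than the inclusion and its complex conjugate, belongs to $\Sigma$.

**Theorem 2 (hull formula).** *Let $a$ be algebraic and let $S$ be any subset of a $K$-vector space $V$. A point $x\in V$ lies in $Q_a(S)$ if and only if there is a finite nonempty $T\subseteq S$ such that*

* *(H1) $x\in T+I_iM_T$ for $i=1,\dots,r$, where $M_T$ is the $R$-module generated by $T-T$;*
* *(H2) $x^\sigma$ lies in the relative interior of $\operatorname{conv}(T^\sigma)$ for every $\sigma\in\Sigma$.*

To state the classification, let $E$ be a Euclidean space and $\mathcal H$ a locally compact abelian group. Let $L\subset E\times\mathcal H$ be a lattice that projects injectively to $E$ and densely to $\mathcal H$. Let $\Theta\subset\mathcal H$ be relatively compact, with nonempty interior and boundary of measure zero. The set
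$$\{x\in E:(x,y)\in L\text{ for some }y\in\Theta\}$$
and its translates are called *regular model sets*. They are Meyer sets, have density $\operatorname{vol}(\Theta)/\operatorname{covol}(L)$, and have pure point diffraction [BG, Section 7.2 and Chapter 9]. For us, $\mathcal H$ is a Euclidean space times a finite group. The negative results in [MPP2] concern a narrower class of model sets, with no finite factor.

**Theorem 3 (classification).** *Let $a$ be any weight vector and let $E$ be an $F$-vector space of finite dimension $n\ge1$. Let $S\subseteq E$ be any set that contains $0$ and spans $E$. Let $V$ be its $K$-span and $M$ its $R$-span. The following are equivalent.*

1. *$Q_a(S)$ is discrete.*
2. *$a$ is strong PV, $\dim_KV=n$, $M$ is a finitely generated abelian group, and $S^\sigma$ is bounded for every $\sigma\in\Sigma$.*
3. *$Q_a(S)$ is a regular model set in $E$.*

The assumptions on $S$ are only a normalization: translate $S$ and pass to its span. For finite $S$, condition 2 says simply that $a$ is strong PV and $\dim_KV=n$. Taking $S$ itself to be $a$-convex shows that **every discrete $a$-convex set with at least two points is a regular model set in its affine span**.

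### Sources of ideas

Lemma 4 is the several-variable form of Pinch's description of $D(\lambda)$ by Bernstein polynomials. Passing from positivity of a polynomial to membership in the hull comes from [FGH, Theorem 3.6]. Campbell combined that step with approximation by integer polynomials, and Step 3 of Section 3 is an elementary device in the same spirit.

For $D(\lambda)$, the necessity of the inequalities and congruences was known; see [P], [FGH] and [MPP2, Lemma 2.1]. Congruence descriptions of affine operations also occur in Szendrei's work on idempotent reducts of modules [Sz], and I claim no novelty for integer weights. The main new point is that (H1) and (H2) together are *sufficient*.

## 2. Polynomial description of the hull

Let $\Delta=\{z\in\mathbb R^r:z_i\ge0,\ \sum z_i=1\}$, with vertices $e_1,\dots,e_r$. Put
$$\mathcal P=\mathbb Z[X_1,\dots,X_r]/(X_1+\dots+X_r-1),\qquad \mathcal P_{\mathbb Q}=\mathcal P\otimes\mathbb Q .$$
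Elements of $\mathcal P_{\mathbb Q}$ are functions on $\Delta$, and can also be evaluated at $a$.

Write $f\succeq0$ if $f$ agrees on $\Delta$ with a polynomial in $X_1,\dots,X_r$ having nonnegative real coefficients. This property is preserved by sums and products. We use the following classical result [HLP, Section 2.24].

**Pólya's theorem.** *If a real homogeneous polynomial $f$ is strictly positive on $\Delta$, then $(X_1+\dots+X_r)^mf$ has nonnegative coefficients for large $m$.*

By homogenizing, every $f\in\mathcal P_{\mathbb Q}$ that is strictly positive on $\Delta$ satisfies $f\succeq0$.

**Lemma 4.** *For any weight vector $a$, the set $Q_a(S)$ consists of the sums $\sum_{t\in T}P_t(a)\,t$, where $T\subseteq S$ is finite, $P_t\in\mathcal P$, $P_t\succeq0$ and $\sum_tP_t=1$.*

*Proof.* The set of such sums contains $S$. It is $a$-convex, because $r$ admissible families $(P_{i,t})_t$ give the admissible family $(\sum_iX_iP_{i,t})_t$. So it contains $Q_a(S)$.

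Conversely, let $(P_t)$ be admissible. Each $P_t$ has a representative with integer coefficients and one with nonnegative coefficients. Homogenize all of them to a common degree $m$, using powers of $\sum X_i$. Two forms of degree $m$ that agree on $\Delta$ are equal. Hence each $P_t$ is represented by a form of degree $m$ with nonnegative integer coefficients, and these forms sum to
$$(X_1+\dots+X_r)^m=\sum_{u\in\{1,\dots,r\}^m}X_{u_1}\cdots X_{u_m}.$$
We can therefore label the words $u$ by elements $\ell(u)\in T$ so that $P_t=\sum_{\ell(u)=t}X_{u_1}\cdots X_{u_m}$. Then
$$\sum_tP_t(a)\,t=\sum_ua_{u_1}\cdots a_{u_m}\,\ell(u).$$
Any such sum lies in $Q_a(S)$, by induction on $m$ after grouping the words by their first letter. ∎

## 3. Proof of Theorem 2

We use two standard facts.

* The relative interior of the convex hull of a finite family of points is the set of its convex combinations with all coefficients positive.
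* The image of $K$ in $\mathbb R^\Sigma$ is dense (weak approximation).

### Necessity

Write $x=\sum_{t\in T}P_t(a)t$ as in Lemma 4, and discard those $t$ with $P_t=0$. For $\sigma\in\Sigma$, the point $\sigma(a)\in\Delta$ has positive coordinates. So $\sigma(P_t(a))=P_t(\sigma(a))>0$ for all $t$, which gives (H2).

Fix $i$. The numbers $P_t(e_i)$ are nonnegative integers with sum $1$, so they vanish for all $t$ except one, say $t_i$. For $t\ne t_i$, it follows that $P_t$ lies in the ideal $(X_j:j\ne i)$ of $\mathcal P$. Hence
$$x-t_i=\sum_{t\ne t_i}P_t(a)(t-t_i)\in I_iM_T,$$
which gives (H1).

### Sufficiency

Assume (H1) and (H2). Put $N=|T|$, and choose $t_i\in T$ with $x-t_i\in I_iM_T$. Call a family $P=(P_t)\in\mathcal P_{\mathbb Q}^{\,T}$ a *solution* if
$$\sum_tP_t=1,\qquad \sum_tP_t(a)\,t=x .$$
If $P$ and $P'$ are solutions, so is $\eta P+(1-\eta)P'$ for every $\eta\in\mathcal P_{\mathbb Q}$. By Lemma 4, we need a solution with all $P_t\in\mathcal P$ and $P_t\succeq0$. We construct a positive rational solution and a nearly positive integral solution, and then combine them.

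Two auxiliary polynomials are needed. The first is
$$W=\sum_{i<j}X_iX_j .$$
On $\Delta$ we have $0\le W\le\frac12$, and $W$ vanishes only at the vertices. Compactness and Pólya's theorem give the following.

> $(\ast)$ If $f\in\mathcal P_{\mathbb Q}$ is positive at every vertex and $j\ge1$, then for all large $c$ the function $f+cW^j$ is positive on $\Delta$, and so $f+cW^j\succeq0$.

The second is $G\in\mathcal P$, the sum of the squares of a finite set of generators of the kernel of the evaluation map $\mathcal P\to R$. Then $G(a)=0$, and $G\ge0$ on $\Delta$.

Suppose $G(z)=0$ with $z\in\Delta$. Then $a_i\mapsto z_i$ defines a ring homomorphism $R\to\mathbb R$. It extends to an embedding $\sigma$ of the field $K=R\otimes\mathbb Q$. Since $a_i\ne0$, all $z_i$ are positive, so $\sigma\in\Sigma$. Thus every zero of $G$ in $\Delta$ has the form $\sigma(a)$ with $\sigma\in\Sigma$. In particular, each integer $G(e_i)$ is at least $1$.

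**Step 1. There is a solution $U$ with every $U_t$ strictly positive on $\Delta$.**

Consider the linear system $\sum p_t=1$, $\sum p_tt=x$. It is solvable in $K^T$, because $x\in t_1+M_T$. Write its solution set as $p^0+Kv_1+\dots+Kv_l$.

For $\sigma\in\Sigma$, the real solution set of $\sum p_t=1$, $\sum p_tt^\sigma=x^\sigma$ is then
$$\sigma(p^0)+\mathbb R\sigma(v_1)+\dots+\mathbb R\sigma(v_l).$$
By (H2), the parameters giving a solution with all coordinates positive form a nonempty open subset of $\mathbb R^l$. By weak approximation, there is a single solution $p\in K^T$ with $\sigma(p_t)>0$ for all $t$ and all $\sigma\in\Sigma$.

Choose $\widetilde U_t\in\mathcal P_{\mathbb Q}$ with $\widetilde U_t(a)=p_t$ and $\sum\widetilde U_t=1$, by lifting all but one of the $p_t$ arbitrarily. Every $\widetilde U_t$ is positive at the zeros of $G$ in $\Delta$. Fix an integer $c>\max_\Delta G$, and put
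$$\theta=(1-G/c)^m,\qquad U_t=\theta\,\widetilde U_t+\frac{1-\theta}{N}.$$
Since $\theta(a)=1$, the family $U$ is a solution.

On $\Delta$ we have $0<\theta\le1$, so $U_t>0$ wherever $\widetilde U_t>0$. The compact set $\{z\in\Delta:\widetilde U_t(z)\le0\}$ contains no zero of $G$, so on this set $U_t\to1/N$ uniformly as $m\to\infty$. A sufficiently large $m$ completes Step 1.

Now fix a positive integer $q$ with $qU_t\in\mathcal P$ for all $t$, and an integer $k\ge2$ with $2^k>q$.

**Step 2. There are a solution $Z\in\mathcal P^T$ and an integer $C>0$ with $Z_t+CW^k\succeq0$ for all $t$.**

Put $B_t=\sum_{i:\,t_i=t}X_i$. Then $\sum_t B_t=1$, $B_t\succeq0$ and $1-B_t\succeq0$. Moreover,
$$x-\sum_tB_t(a)\,t=\sum_ia_i(x-t_i)\in\sum_{i<j}a_ia_jM_T .$$
Every element of $M_T$ has the form $\sum_t g_t(a)t$ with $g_t\in\mathcal P$ and $\sum_t g_t=0$. So there are elements
$$f_t=\sum_{i<j}X_iX_j\,g_{ijt},\qquad g_{ijt}\in\mathcal P,$$
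such that $(B_t+f_t)_t$ is a solution.

Choose an integer $c_1>0$ such that all $g_{ijt}+c_1$ are positive on $\Delta$. By Pólya's theorem, $f_t+c_1W\succeq0$. Put
$$Y=(c_1+1)G,\qquad Z_t=B_t+f_t+WY(1-NB_t)\in\mathcal P .$$
The family $Z$ is a solution, because $Y(a)=0$ and $\sum_t(1-NB_t)=0$. For any $c_2$, expanding shows that
$$
\begin{aligned}
Z_t+2c_2W^k={}&(f_t+c_1W)+B_t\,\big[\,1-NWY+c_2W^k\,\big]\\
&+W\,\big[\,Y-c_1+c_2W^{k-1}\,\big]+c_2(1-B_t)W^k .
\end{aligned}
$$
Both $1-NWY$ and $Y-c_1$ are at least $1$ at every vertex. By $(\ast)$, both square brackets are $\succeq0$ for a large positive integer $c_2$. All four summands are then $\succeq0$. Take $C=2c_2$.

**Step 3. Combining the two solutions.**

On $\Delta$ we have $0<1-qW^k\le1$. For $m\ge1$, define elements of $\mathcal P$ by
$$\eta=(1-qW^k)^m,\qquad \omega=\sum_{j=0}^{m-1}(1-qW^k)^j .$$
Then $1-\eta=qW^k\omega$, and $\omega\ge m\eta>0$ on $\Delta$. Consider the solution
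$$P_t=\eta Z_t+(1-\eta)U_t=\eta Z_t+W^k\omega\,(qU_t).$$
The second expression shows that $P_t\in\mathcal P$. We also have
$$P_t=\eta\,(Z_t+CW^k)+W^k\,(q\omega U_t-C\eta).$$
Choose $m$ so large that $mqU_t>C$ on $\Delta$ for all $t$. Then $\eta$ and $q\omega U_t-C\eta$ are strictly positive on $\Delta$, so both are $\succeq0$. Together with Step 2, this gives $P_t\succeq0$. By Lemma 4, $x\in Q_a(T)\subseteq Q_a(S)$. ∎

## 4. Windows

In this section $a$ is algebraic, and $S$ contains $0$ and spans a finite-dimensional $K$-space $V$. Let $M$ be the $R$-span of $S$. Put
$$H=\prod_{\sigma\in\Sigma}V_\sigma,\qquad x^*=(x^\sigma)_{\sigma\in\Sigma},\qquad \Omega=\prod_{\sigma\in\Sigma}\operatorname{conv}(S^\sigma),\qquad \Gamma=\bigcap_{i=1}^r(S+I_iM).$$
The convex set $\Omega\subseteq H$ has nonempty interior $\Omega^\circ$, since each $S^\sigma$ contains $0$ and spans $V_\sigma$. If $\Sigma$ is empty, then $H=\Omega=\Omega^\circ=\{0\}$. We choose norms on the $V_\sigma$ and give $H$ the maximum norm.

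We record three properties of the ideals $I_i$.

* They are pairwise comaximal, since $1-a_i\in I_i$ and $a_i\in I_j$ for $j\ne i$.
* Each $R/I_i$ is a quotient of $\mathbb Z$, since modulo $I_i$ we have $a_i\equiv1$ and $a_j\equiv0$ for $j\ne i$.
* Each $I_i$ contains a nonzero algebraic number, and therefore a positive integer.

Fix a positive integer $h\in\bigcap_i I_i$. Then $hM\subseteq\Gamma\subseteq M$.

**Lemma 5.** *The group $(hM)^*$ is dense in $H$, and*
$$\{x\in\Gamma:x^*\in\Omega^\circ\}\ \subseteq\ Q_a(S)\ \subseteq\ \{x\in\Gamma:x^*\in\Omega\}.\tag{1}$$

*Proof.* The group $hM$ spans $V$ over $\mathbb Q$, and the image of $V$ is dense in $H$ by weak approximation. So $(hM)^*$ spans $H$ over $\mathbb R$. Hence every point of $H$ is within some fixed distance of $(hM)^*$.

Multiplication by $a_1$ acts on $V_\sigma$ as the scalar $\sigma(a_1)\in(0,1)$. It is thus a bijective strict contraction of $H$, and it maps $(hM)^*$ into itself. Applying its powers makes the fixed distance arbitrarily small. This proves density.

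The right inclusion in (1) is immediate from Theorem 2. For the left inclusion, let $x\in\Gamma$ with $x^*\in\Omega^\circ$. Each relation $x\in S+I_iM$ involves only finitely many elements of $S$. Each $x^\sigma$ is interior to a simplex contained in $\operatorname{conv}(S^\sigma)$, and the vertices of this simplex are convex combinations of finitely many points of $S^\sigma$. A finite $T\subseteq S$ containing $0$ and all the elements involved satisfies (H1) and (H2). ∎

Conversely, any system of conditions of the shape in (1) defines an $a$-convex set. That is, one may restrict $x\in M$ to an arbitrary set of residues modulo each $I_iM$, and restrict each $x^\sigma$ to an arbitrary convex set. This holds because $\sum_j a_jx_j\equiv x_i\pmod{I_iM}$ and each $\sigma(a)$ is a probability vector.

## 5. Proof of Theorem 3

We first exclude transcendental weights. This is known from [P] and [FGH]; we include a short proof.

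**Lemma 6.** *If $\lambda$ is transcendental, then $D(\lambda)$ is not discrete.*

*Proof.* Consider the numbers
$$u=\sum_{j=0}^mc_j\lambda^j(1-\lambda)^{m-j},\qquad c_j\in\mathbb Z,\quad 0\le c_j\le\tbinom mj .$$
By Lemma 4, both $u$ and $1-u$ lie in $D(\lambda)$. Different choices of $(c_j)$ give different numbers, by transcendence. Since $\binom mj\ge2^j$ for $j\le m/2$, there are at least $2^{(m^2-1)/8}$ of them. All have modulus at most $(|\lambda|+|1-\lambda|)^m$. Letting $m$ grow, we find two of them, $u\ne v$, with $|u-v|$ arbitrarily small.

Since $0\in D(\lambda)$, this set contains $(1-\lambda)u$ and $\lambda(1-v)$. It therefore contains
$$\lambda\cdot(1-\lambda)u+(1-\lambda)\cdot\lambda(1-v)=\lambda(1-\lambda)(1+u-v).$$
So $\lambda(1-\lambda)$ is a limit point of $D(\lambda)$. ∎

Write $A=Q_a(S)$. The implication $3\Rightarrow1$ holds because model sets are uniformly discrete.

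### Proof of $1\Rightarrow2$

Choose a nonzero $y\in S$. For each $i$, the set $A$ is closed under $(x,x')\mapsto a_ix+(1-a_i)x'$. If $a_i$ were transcendental, $A$ would contain the nondiscrete set $D(a_i)y$. So $a$ is algebraic.

The inclusion $K\subset\mathbb C$ does not belong to $\Sigma$, since otherwise the points $a_1^jy\in A$ would accumulate at $0$. With $d=[K:\mathbb Q]$, $f=[F:\mathbb R]$ and $s=|\Sigma|$, counting embeddings gives
$$d\ge f+s.\tag{2}$$

**The finite-rank case.** Assume first that $\rho=\dim_KV$ is finite. Clearly $\rho\ge n$. We use the notation of Section 4. Let $V_{\mathbb R}=V\otimes_{\mathbb Q}\mathbb R$, and extend $x\mapsto(x,x^*)$ to an $\mathbb R$-linear map
$$\Psi:V_{\mathbb R}\to E\times H .$$
Give $E\times H$ the maximum norm. By Lemma 5, there are $x_0\in hM$ and $\varepsilon>0$ such that the open $\varepsilon$-ball about $x_0^*$ lies in $\Omega^\circ$. Put
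$$\mathcal C=\{v\in V_{\mathbb R}:\|\Psi v\|<\varepsilon\}.$$
This is an open, convex, symmetric neighbourhood of $0$.

For $v\in hM\cap\mathcal C$, the point $x_0+v$ lies in $A$ by (1), and is within $\varepsilon$ of $x_0$ in $E$. Since $A$ is discrete, $hM\cap\mathcal C$ is finite.

Thus $hM$ is a discrete subgroup spanning $V_{\mathbb R}$, that is, a lattice. In particular, $M$ is a finitely generated abelian group. Since $M\ne0$ and $a_iM\subseteq M$, every $a_i$ is an algebraic integer.

Suppose $\Psi$ had a nonzero kernel. Then $\mathcal C$ would have infinite volume. By Minkowski's convex body theorem, it would contain a nonzero point of the lattice $jhM$ for every $j\ge1$. This contradicts the finiteness of $hM\cap\mathcal C$.

So $\Psi$ is injective, and comparing dimensions gives $d\rho\le fn+s\rho$. Combining this with (2), we get
$$f\rho\le(d-s)\rho\le fn\le f\rho .$$
Therefore $\rho=n$, $d=f+s$, and $\Psi$ is an isomorphism. The equality $d=f+s$ says that every embedding other than the inclusion and its conjugate lies in $\Sigma$. So $a$ is strong PV.

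**The rank is always finite.** Apply the preceding argument to each finite $T\subseteq S$ that contains $0$ and spans $E$. This is allowed because $Q_a(T)\subseteq A$ is discrete. Every such $T$ has $K$-rank $n$. Hence $\dim_KV=n$, and the preceding argument applies to $S$ itself.

**The window is bounded.** Suppose $\Omega$ is unbounded. The unbounded open convex set $\Omega^\circ$ then has a recession direction: there is $u\ne0$ with $\Omega^\circ+tu\subseteq\Omega^\circ$ for all $t\ge0$.

In the compact group $(E\times H)/\Psi(hM)$, the positive multiples of $(0,u)$ return infinitely often to every neighbourhood of $0$. So for infinitely many positive integers $j$ there is $v_j\in hM$ with
$$\|v_j\|_E<\varepsilon,\qquad \|v_j^*-ju\|_H<\varepsilon .$$
Then $(x_0+v_j)^*\in\Omega^\circ+ju\subseteq\Omega^\circ$, so $x_0+v_j\in A$ by (1). These points are bounded in $E$. Infinitely many of them are distinct, because $\|v_j^*\|\to\infty$. This contradicts discreteness. So $\Omega$ is bounded, and hence so is every $S^\sigma$.

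### Proof of $2\Rightarrow3$

The inclusion $K\subset\mathbb C$ is not in $\Sigma$. Otherwise all conjugates of the algebraic integer $a_1$, and hence its norm, would lie in $(0,1)$. So the Minkowski isomorphism of $K$ takes the form
$$K\otimes_{\mathbb Q}\mathbb R\cong F\times\mathbb R^\Sigma .$$

Choose an $F$-basis of $E$ inside $S$. It is also a $K$-basis of $V$, since $\dim_KV=n$. In this basis, $\Psi$ is a direct sum of $n$ copies of the Minkowski isomorphism. The group $M$ is finitely generated and spans $V$ over $\mathbb Q$, so $\Psi(M)$ is a lattice in $E\times H$.

The group $\overline M=\prod_iM/I_iM$ is finite. The reduction map $M\to\overline M$, written $x\mapsto[x]$, is surjective by the Chinese remainder theorem. Put
$$L=\{(x,x^*,[x]):x\in M\}\subset E\times(H\times\overline M).$$
This is a lattice, and it projects injectively to $E$. It projects densely to $H\times\overline M$, because $(hM)^*$ is dense in $H$ and $[hM]=0$.

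Let $S_i$ be the image of $S$ in $M/I_iM$. Then $\Gamma$ is the preimage of $\prod_iS_i$ under the reduction map. Define
$$\Theta=\Big(\Omega^\circ\times\prod_iS_i\Big)\ \cup\ \{(x^*,[x]):x\in A\}.$$
By (1), $\Theta$ lies between $\Omega^\circ\times\prod S_i$ and $\Omega\times\prod S_i$. So it is relatively compact with nonempty interior. Its boundary lies in $\partial\Omega\times\overline M$, which has measure zero because $\Omega$ is convex.

Finally,
$$A=\{x\in M:(x^*,[x])\in\Theta\}.$$
If $\Sigma\ne\emptyset$, this follows from (1) and the injectivity of $x\mapsto x^*$. If $\Sigma=\emptyset$, both sides equal $\Gamma$ by (1). So $A$ is a regular model set. ∎

The density formula for regular model sets now gives
$$\operatorname{dens}Q_a(S)=\frac{\operatorname{vol}\Omega}{\operatorname{covol}\Psi(M)}\ \prod_{i=1}^r\frac{|S_i|}{[M:I_iM]},\tag{3}$$
where $\operatorname{vol}\Omega=1$ if $\Sigma$ is empty.

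## 6. Consequences

### Proof of Theorem 1

Take $a=(\lambda,1-\lambda)$, $S=\{0,1\}$ and $E=F$. Then $M=R=\mathbb Z[\lambda]$, $I_1=(1-\lambda)R$ and $I_2=\lambda R$.

For algebraic $\lambda$ we have $\Omega=[0,1]^\Sigma$, and the Chinese remainder theorem gives
$$\Gamma=\{0,1,\lambda,1-\lambda\}+\lambda(1-\lambda)R .$$
If $x^*\in\Omega\setminus\Omega^\circ$, then $\sigma(x)\in\{0,1\}$ for some $\sigma$, so $x\in\{0,1\}\subseteq D(\lambda)$. The right inclusion in (1) is therefore an equality. This proves (a).

Part (b) and the Meyer property follow from Theorem 3. The density follows from (3), because
$$R/\lambda R\cong\mathbb Z/\chi(0)\mathbb Z,\qquad R/(1-\lambda)R\cong\mathbb Z/\chi(1)\mathbb Z,\qquad \operatorname{covol}\Psi(R)=\frac{\sqrt{|\operatorname{disc}\chi|}}{[F:\mathbb R]} .$$
∎

**Example.** Let $\lambda=-(3+\sqrt{13})/2$, with conjugate $\lambda'=(\sqrt{13}-3)/2$. Then
$$D(\lambda)=\{p+q\lambda:\ p,q\in\mathbb Z,\ \ 0\le p+q\lambda'\le1,\ \ p+q\not\equiv2\pmod 3\}.$$
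This set has density $2/(3\sqrt{13})$.

### The Meyer set conjecture

**Corollary 7.** *Let $\lambda\ne0,1$ be a strong PV number, and let $S\subset\mathbb Q(\lambda)^n$ be finite with at least two points. Then $Q_\lambda(S)$ is a Meyer set with pure point diffraction in its $F$-affine span.*

*Proof.* Translate so that $0\in S$. The rank of $S$ is the same over $K$ and over $F$. So condition 2 of Theorem 3 holds in the $F$-span of $S$. ∎

This proves the conjecture of [FGH] quoted in the introduction. It also answers the relative density question of [MPP2].

### When the congruences disappear

**Corollary 8.** *Let $\lambda\neq0,1$ be a strong PV number with minimal polynomial $\chi$. Then*
$$D(\lambda)=\{x\in\mathbb Z[\lambda]:0\le\sigma(x)\le1\text{ for all }\sigma\in\Sigma\}$$
*if and only if $|\chi(0)|\le2$ and $|\chi(1)|\le2$. There are infinitely many such cubic $\lambda$.*

*Proof.* By Lemma 5, every coset of $hR$ in $R$ contains a point $x$ with $x^*\in\Omega^\circ$. So the equality holds exactly when $\Gamma=R$. This means that $0$ and $1$ exhaust both $\mathbb Z/\chi(0)\mathbb Z$ and $\mathbb Z/\chi(1)\mathbb Z$.

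For an integer $N\ge6$, let $\chi=X^3-NX^2+(N-1)X-1$. It has no rational root, so it is irreducible. We have $\chi(0)=\chi(1)=-1$ and $\chi(\frac12)=(2N-11)/8>0$. So two roots lie in $(0,1)$, and the third is a strong PV number with the required property. ∎

By contrast, only four real quadratic values have this property, up to $\lambda\mapsto1-\lambda$ (see [FGH, Section 15] and [MPP2]).

### Two parameters suffice

For a quadratic Pisot unit $\beta$ with $\beta^2=m\beta\pm1$, the model sets in $\mathbb Z[\beta]$ are characterized in [MPP2, Theorem 4.2] by closure under $\lfloor(m\pm1)/2\rfloor$ operations. The authors show that one operation suffices in only three cases, and ask when the number can be reduced. The next result shows that two always suffice.

**Corollary 9.** *Let $\mathcal O$ be any order in a real quadratic field, with conjugation $x\mapsto x'$. There are $\lambda,\mu\in\mathcal O$ with the following property. A discrete set $A$ with $\{0,1\}\subseteq A\subseteq\mathcal O$ is both $\lambda$-convex and $\mu$-convex if and only if $A=\{x\in\mathcal O:x'\in\Omega\}$ for some bounded interval $\Omega$.*

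*Proof.* Translating a generator by an integer, write $\mathcal O=\mathbb Z[\lambda]$ with $0<\lambda'<1$. Every nonzero ideal of $\mathcal O$ has dense image in $\mathbb R$ under conjugation. So we can choose
$$\mu\in2+\lambda(1-\lambda)\mathcal O\qquad\text{with}\qquad 0<\mu'<1 .$$
The "if" direction is clear.

For the converse, take $a=(\lambda,1-\lambda)\otimes(\mu,1-\mu)$ and $S=A$. Then $Q_a(S)=A$, $M=R=\mathcal O$, and $\Sigma$ consists of the conjugation alone.

Modulo any $I_i$, each of $\lambda$ and $\mu$ is congruent to $0$ or $1$. So $\lambda(1-\lambda)\equiv0$, and hence $\mu\equiv2$. It follows that $I_i$ contains $1$ or $2$. Since $R/I_i$ is a quotient of $\mathbb Z$, it has no elements other than the classes of $0$ and $1$. Hence $\Gamma=\mathcal O$.

The interval $\Omega=\operatorname{conv}(A')$ is bounded by Theorem 3. By (1), $A$ contains every $x\in\mathcal O$ with $x'\in\Omega^\circ$. An endpoint belongs to $\Omega$ only if it belongs to $A'$. So $A=\{x\in\mathcal O:x'\in\Omega\}$. ∎
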